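\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\poly}{poly}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Communication Complexity of Truthful-in-Expectation Mechanisms for Combinatorial Public Projects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

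\begin{abstract}
We study combinatorial public projects, in which a designer selects at most $k$ of $m$ items to be shared by $n$ bidders with private monotone submodular valuations. Without incentives, the greedy algorithm is $e/(e-1)$-approximate. Deterministic truthful mechanisms that select exactly $k$ items need exponential communication to be $m^{1/2-\delta}$-approximate~\cite{PSS08}. For truthful-in-expectation (TIE) mechanisms, hardness was known only for value queries and for computation. We rule out good TIE mechanisms under arbitrary communication. Specifically:
\begin{itemize}
\item For every $\delta>0$, every $n^{1-\delta}$-approximate TIE mechanism uses $2^{\Omega(n)}$ communication, already when $m=\poly(n)$. A random dictator is $n$-approximate, so the exponent of $n$ is optimal.
\item For some constant $\gamma>0$, every $m^\gamma$-approximate TIE mechanism uses $2^{m^\gamma}$ communication. This extends the polynomial hardness of~\cite{DV11} from value queries to demand queries and to all other protocols.
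\end{itemize}
\end{abstract}

\section{Introduction}

In a \emph{combinatorial public project}, there are items $M:=[m]$, bidders $[n]$, and a budget $k$. Bidder $i$ privately holds a \emph{valuation} $v_i:2^M\to\mathbb{R}_+$, which in this paper always means a monotone submodular function with $v_i(\emptyset)=0$. The designer chooses one set $S$ with $|S|\le k$, and wants to maximize the welfare $\sum_i v_i(S)$. This is the \emph{flexible} variant. The \emph{exact} variant requires $|S|=k$, so lower bounds for the flexible variant apply to both.

Efficiency and incentives are each easy to obtain alone. The greedy algorithm gives an $e/(e-1)$-approximation from polynomially many value queries~\cite{NWF78}, but bidders can manipulate it. The VCG mechanism is truthful and optimal, but needs exponential communication. Papadimitriou, Schapira and Singer~\cite{PSS08} introduced the problem to show that the two goals conflict: in the exact variant, a deterministic truthful $m^{1/2-\delta}$-approximation needs exponential communication.

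Whether randomization removes this conflict has, to our knowledge, remained open in the communication model. Even a constant-factor mechanism with polynomially many demand queries had not been ruled out. We show that the conflict persists.

\subsection{Truthful-in-Expectation Mechanisms}

A randomized mechanism is \emph{truthful in expectation} (TIE) if honest reporting maximizes each bidder's expected value minus expected payment, for all reports of the others. There are several reasons to focus on this class.
\begin{itemize}
\item It contains all deterministic truthful mechanisms and all lotteries over them (\emph{universally truthful} mechanisms), so one lower bound covers all three notions.
\item It is powerful for public projects. For sums of matroid rank functions, a TIE mechanism matches the greedy guarantee~\cite{Dug11}.
\item Value-query hardness can mislead. Submodular \emph{auctions} are polynomially hard for TIE mechanisms with value queries~\cite{DV11}, yet demand queries allow a truthful $\poly(\log\log m)$-approximation~\cite{AS19}.
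\end{itemize}

One TIE mechanism is always available: let a uniformly random bidder name her favorite set. This \emph{random dictator} is $n$-approximate and uses $m$ bits. Our main result is that it is essentially optimal as a function of $n$.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there is a constant $C$ such that the following holds for all large $n$, all $m\ge n^C$, and some $k$. Every $n^{1-\delta}$-approximate TIE mechanism for submodular public projects communicates at least $2^{n/2}$ bits in expectation on some input.
\end{theorem}

Taking $\delta=1/2$ and $n=\lfloor m^{1/C}\rfloor$ gives a bound in the number of items.

\begin{corollary}\label{cor:m}
There is a constant $\gamma>0$ such that, for all large $m$ and some $n,k\le m$, every $m^\gamma$-approximate TIE mechanism uses at least $2^{m^\gamma}$ communication.
\end{corollary}

A deterministic truthful $O(\sqrt m)$-approximation is known~\cite{SS08}. So the best TIE guarantee with polynomial communication is $n^{1-o(1)}$ in terms of $n$, and $m^{\Theta(1)}$ in terms of $m$. We do not determine the exponent of $m$. As far as we know, this is the first polynomial gap between TIE mechanisms and unrestricted protocols for submodular welfare maximization in the communication model. Table~\ref{tab:results} compares our bounds with earlier ones.

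\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cc}
Mechanisms & Value Queries & Communication\\\hline
Deterministic, exact & $m^{1/2-\delta}$~\cite{PSS08} & $m^{1/2-\delta}$~\cite{PSS08}\\
Universally truthful, flexible & $m^{1/2-\delta}$~\cite{Dob11} & $\bm{n^{1-\delta},\ m^{\Omega(1)}}$\\
TIE, exact & $m^{1/2-\delta}$~\cite{Dob11} & $\bm{n^{1-\delta},\ m^{\Omega(1)}}$\\
TIE, flexible & $m^{\Omega(1)}$~\cite{DV11} & $\bm{n^{1-\delta},\ m^{\Omega(1)}}$
\end{tabular}
\caption{Approximation lower bounds under polynomial resources. Bold entries follow from Theorem~\ref{thm:main}.}
\label{tab:results}
\end{table}

\subsection{Technical Highlights}

\textbf{Technical Background: Prior Lower Bounds.}
The proof in~\cite{PSS08} shows that deterministic truthful mechanisms are affine maximizers, which is false for TIE mechanisms. The proofs in~\cite{Dob11,DV11} show that value queries cannot find one bidder's favorite entry on her menu. With general communication, she can simply announce that entry.

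We start instead from the approach of Qiu and Weinberg~\cite{QW24} to maximal-in-range auctions. Their insight is that one need not find a fully shattered subproblem on which the mechanism is optimal. It suffices to extract weak, pairwise structure from the approximation guarantee. One then samples exponentially many random candidates and encodes \textsc{SetDisjointness} through mild preferences among them. Their argument needs a fixed range over which welfare is maximized exactly. We carry out the same plan for mechanisms that have no such range.

\medskip
\textbf{Technical Highlight: Two Peaks at Once.}
Each of our bidders has a concave value for the items in a hidden support. She also holds a long list of random subsets of that support, her \emph{peaks}, and gains a constant factor if the outcome concentrates on one of them. We show that a mechanism which rarely grants peaks gives little utility, and so has little welfare. Hence a good mechanism sometimes puts \emph{two} bidders at peaks simultaneously. This is our only use of the approximation guarantee.

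\medskip
\textbf{Technical Highlight: Ties from Pigeonhole.}
Mild preferences steer the outcome only if the bidder is nearly indifferent among many menu entries. Her utility is bounded and grows with her list, so at most list lengths, making the list exponentially longer barely helps her. This supplies the ties.

We give bidder 1 a small bonus for matching her peak to that of bidder 2. Truthfulness for bidder 1 then puts exponentially many matched pairs on bidder 2's menu. Truthfulness for bidder 2 forces the mechanism to find the one pair that he also favors.

\subsection{Related Work}

Besides~\cite{QW24}, we borrow several ideas. Arguing through menus without a characterization is due to Dobzinski~\cite{Dob11}, who also asked whether the flexible variant has a good efficient TIE mechanism. Dughmi and Vondr\'ak~\cite{DV11} answered this for value queries, and our induction over growing supports is modeled on theirs. Computational analogues appear in~\cite{DV12}. Multi-peak submodular functions were used in~\cite{DV13}, although we need a different, scale-free construction. Encoding inputs in mild preferences goes back to~\cite{NS06}, and we verify submodularity through derivatives as in~\cite{MSV08}.

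For auctions, constant-factor communication separations between deterministic truthful mechanisms and algorithms appear in~\cite{AKSW20,RTWZ24}. Lower bounds for the more demanding notion of dominant-strategy implementation appear in~\cite{DRV22,Qiu26}.

\section{Preliminaries and Notation}

\subsection{Formal Statement of the Model}

A mechanism is a randomized blackboard protocol. On a profile $\vec v$, its transcript and public coins determine a feasible set $S(\vec v)$. Bidder $i$ has a finite expected payment $p_i(\vec v)$. The mechanism is TIE if for all $i$, $\vec v$ and $v_i'$,
\[
\E[v_i(S(\vec v))]-p_i(\vec v)\ \ge\ \E[v_i(S(v_i',\vec v_{-i}))]-p_i(v_i',\vec v_{-i}).
\]
It is \emph{$\alpha$-approximate} if on every profile its expected welfare is at least $1/\alpha$ times the optimum. We assume neither individual rationality nor nonnegative payments, and the protocol need not compute the payments.

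We use one result from communication complexity.

\begin{proposition}[\textsc{SetDisjointness}~\cite{KS92,Raz92}]\label{prop:disj}
Alice holds $X\subseteq[K]$ and Bob holds $Y\subseteq[K]$, with the promise $|X\cap Y|\le1$. Any public-coin protocol that decides whether $X\cap Y=\emptyset$ with error at most $1/3$ uses $\Omega(K)$ bits.
\end{proposition}

\subsection{Indirect Utility}

Fix a TIE mechanism, a bidder $i$, and $\vec v_{-i}$. For an \emph{arbitrary} function $F:2^M\to\mathbb{R}$, let
\[
\widehat U(F):=\sup_{v}\big\{\E[F(S(v,\vec v_{-i}))]-p_i(v,\vec v_{-i})\big\},\qquad U(F):=\widehat U(F)-\widehat U(0),
\]
where $v$ ranges over valuations. Truthfulness at the zero valuation makes $\widehat U(0)$ finite. The functional $U$ is monotone and convex, $U(0)=0$, and $U(F+c)=U(F)+c$ for constants $c$. In particular, $U(F)$ lies between the minimum and maximum of $F$ on feasible sets.

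If $v$ is a valuation, then the supremum for $v$ is attained by reporting $v$. So for every function $G$, with $S=S(v,\vec v_{-i})$,
\begin{equation}\label{eq:tie}
U(v)-U(v-G)\ \le\ \E[G(S)]\ \le\ U(v+G)-U(v).
\end{equation}
This is the only form of truthfulness that we use.

\section{A Family of Submodular Valuations}

Fix an integer $b\ge\max\{2,3/\delta\}$ and let $\theta:=1/b$. Let $0<\varepsilon\le1.01^\theta-1$ be a constant small enough for Lemma~\ref{lem:valid}. Asymptotics are as $n\to\infty$, and hidden constants may depend on $b$. Set
\begin{gather*}
L:=\lceil3\log_{1+\varepsilon}n\rceil,\qquad Q:=8(4^Ln^{2b})^2,\qquad H:=Q^7,\qquad D:=Q^{21},\qquad d:=Q^{24},\\
s:=d^2,\qquad r:=n^{2b}s,\qquad k:=nr,\qquad m:=4^Lr,\qquad w:=Q^{-4},\qquad K:=2^n.
\end{gather*}
Only $K$ is superpolynomial in $n$. Note that $Q=8(m/s)^2\ge n^8$ and $(s/r)^\theta=n^{-2}$. Larger values of $m$ are handled by adding worthless items. We write $\negl$ for any quantity of size $n^{-\omega(1)}$.

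\subsection{Peaks and Tests}

Fix two nondecreasing, twice continuously differentiable functions. The \emph{threshold} $\chi$ equals $0$ on $(-\infty,0.85]$ and $1$ on $[0.9,\infty)$. The \emph{truncation} $\psi$ is concave, equals the identity on $(-\infty,1]$, and is constant on $[1.1,\infty)$. Thus $\psi(\zeta)\le\min\{\zeta,1.1\}$.

A bidder has a \emph{weight} $\omega>0$, a \emph{support} $R\subseteq M$, and a \emph{binning} $\beta:M\to[d]$. Write
\[
N_R(S):=|S\cap R|+s,\qquad \varphi_R(S):=(N_R(S)/r)^\theta-n^{-2}.
\]
The function $\varphi_R$ is a valuation.

\begin{definition}[Atoms and Peaks]
An \emph{atom} $x$ consists of a set $J_x\subseteq[d]$ of $d/2$ bins and a \emph{sign vector} $E_x\in\{\pm1\}^M$. Let $T_x:=\{e\in R:\beta(e)\in J_x,\ E_x(e)=1\}$, and define
\[
\sigma_x(S):=\frac2d\sum_{\ell\in J_x}\psi\left(\frac{d\,|S\cap T_x\cap\beta^{-1}(\ell)|}{2N_R(S)}\right),\qquad
g_x(S):=\varepsilon\omega\,(N_R(S)/r)^\theta\,\chi(\sigma_x(S)).
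\]
\end{definition}

So $g_x$ rewards sets $S$ for which $S\cap R$ lies mostly in $T_x$ and is spread over its bins.

\begin{definition}[Tests]
For a sign vector $E$, let $t_E(S):=\chi\big(\frac1s\sum_{e\in S}E(e)\big)$. For an atom $x$, let $t_x:=t_{E_x}$. For a collection $\calA$, write $g_\calA$ and $t_\calA$ for the sums over its members.
\end{definition}

Tests let one bidder react to the peaks of another without knowing that bidder's support or binning. Each bidder also holds a collection $\calP$ of sign vectors, her \emph{pool}. Her \emph{background} is
\[
f:=\omega\varphi_R+n^{-2}\kappa+Q^{-3}t_\calP,\qquad\text{where }\kappa(S):=\frac{2|S|}{m}-\frac{|S|^2}{2m^2}.
\]

A collection of atoms and sign vectors is \emph{separated} if $|J_x\cap J_{x'}|\le0.26d$ for every two of its atoms, and $|\langle E,E'\rangle|\le m/Q$ for every two of its sign vectors (including those of atoms). The next lemma is proved in Appendix~\ref{app:valid}.

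\begin{lemma}\label{lem:valid}
Let $\calA$ be separated, and fix $\omega,R,\beta$.
\begin{enumerate}
\item For every $S$, at most one atom has $g_x(S)>0$, and at most $Q$ sign vectors have $t_E(S)>0$.
\item For any pool $\calP$ and list of atoms $\calL$ from $\calA$, and any coefficients $c_{x,x'}\in[0,1]$ on ordered pairs of atoms of $\calA$, the following function is a valuation:
\[
f+g_\calL+w\sum_{x,x'}c_{x,x'}\,t_x\,t_{x'}.
\]
\end{enumerate}
\end{lemma}

Our weights will satisfy $\omega=O(1)$. All these valuations are then $O(n^\theta)$, and so at most $Q$, on feasible sets.

\begin{definition}[Generic Bidder]
A \emph{generic bidder} draws the following.
\begin{itemize}
\item A \emph{rank} $a\in\{0,\dots,2b\}$ with probability $\pi_a$ proportional to $n^{-a\theta}$, and a uniform \emph{level} $j\in[L]$. Her weight is $\omega_{a,j}:=4^a(1+\varepsilon)^{-j}$.
\item A support $R$ containing each item independently with probability $4^{j-L}$, and a uniform binning.
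\item A pool of $K^{3D}$ uniform sign vectors.
\item A uniform $h\in\{0,\dots,D-1\}$, and a list $\calL$ of $K^h$ uniform atoms.
\end{itemize}
The draws are otherwise independent. Her valuation is $f+g_\calL$, and she is \emph{at a peak} of $S$ if $g_\calL(S)>0$. The \emph{generic profile} consists of $n$ independent generic bidders.
\end{definition}

\textbf{A Convention.} Every experiment below draws at most $K^{4D}$ independent uniform atoms and sign vectors. By Hoeffding's inequality they are separated, except with probability $K^{O(D)}e^{-\Omega(d)}$. Even when they are not, all our functions are bounded by $K^{O(D)}$. Since $D\log K=o(d)$, this event changes each expectation by $\negl$, and we apply Lemma~\ref{lem:valid} freely inside expectations. A bidder whose function is not a valuation reports $0$. This rule looks only at her own function, so it preserves all independence claims.

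\subsection{Two Facts about Utility}

The first fact says that a longer list rarely helps.

\begin{lemma}[Plateau]\label{lem:plateau}
Let $U$ be a random utility functional, and let $F_0,F_1,\dots$ be random nonnegative functions with $\sum_{i\le K^{D+H+1}}F_i\le Q$ on feasible sets. Let $h$ be uniform in $\{0,\dots,D-1\}$ and independent of these. Then
\[
\E U\Big(\sum_{i=0}^{K^{h+H+1}}F_i\Big)-\E U\Big(\sum_{i=0}^{K^h}F_i\Big)\ \le\ \frac{(H+1)Q}{D}.
\]
\end{lemma}
\begin{proof}
Let $A(j):=\E U(\sum_{i\le K^j}F_i)\in[0,Q]$. The left side is $\frac1D\sum_{j<D}(A(j+H+1)-A(j))$. After cancellation, only $H+1$ terms with a positive sign remain.
\end{proof}

The second fact says that tests unrelated to the menu are worthless to a bidder who already has a pool. This is the purpose of the pool.

\begin{lemma}[Fresh Tests]\label{lem:fresh}
Let $U$ and $F$ be random. Suppose that, given $U$, $F$ and $|\calW|\le K^{2D}$, the members of a pool $\calP$ and of $\calW$ are independent uniform sign vectors. Then
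\[
\E U\big(F+Q^{-3}t_\calP+Q^{-3}t_\calW\big)\ \le\ \E U\big(F+Q^{-3}t_\calP\big)+\negl.
\]
\end{lemma}
\begin{proof}
Condition on $U$, $F$ and the unordered collection $\calA:=\calP\cup\calW$. Choose a report that is within $1/K$ of optimal for $F+Q^{-3}t_\calA$, and let $S$ be its outcome. Now $\calW$ is a uniform subset of $\calA$, independent of $S$, containing at most a $K^{-D}$ fraction of $\calA$. Since $t_\calA\le Q$, we get $\E[t_\calW(S)]\le QK^{-D}$. Using the same report for $F+Q^{-3}t_\calP$ proves the lemma.
\end{proof}

\section{The Communication Lower Bound}

We now prove Theorem~\ref{thm:main}. Fix an $n^{1-\delta}$-approximate TIE mechanism. Part 1 finds two bidders who reach peaks together. Part 2 shows that any TIE mechanism with this property can solve \textsc{SetDisjointness}.

\subsection{Part 1: Approximation Implies Two Simultaneous Peaks}

Peaks let a bidder imitate one with a smaller support and a \emph{larger} weight.

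\begin{lemma}\label{lem:imitate}
Let $v$ be generic with rank $a$ and level $j\ge2$, let $x$ be its first atom, and let $T:=T_x$. Then $T$ is distributed as a support of level $j-1$. For every fixed $S$, conditioned on $T$, with probability $1-\negl$,
\[
v(S)\ \ge\ \omega_{a,j-1}\,\varphi_T(S)-O(n^{-2}).
\]
\end{lemma}
\begin{proof}
Given $J_x$, each item lies in $T$ independently with probability $4^{j-L}/4$, which proves the first claim. Recall that $\omega_{a,j-1}=(1+\varepsilon)\omega_{a,j}$.

If $|S\cap T|<100s$, then $\varphi_T(S)=O(n^{-2})$ and we are done. Assume otherwise. Given $T$ and $J_x$, the bins of the items of $T$ are independent and uniform in $J_x$. Each bin of $J_x$ receives at least $200d$ items of $S\cap T$ in expectation. By a Chernoff bound, with probability $1-\negl$ each receives at least $0.99\cdot2|S\cap T|/d$ of them. On this event there are two cases.
\begin{itemize}
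\item If $N_R(S)\ge1.01N_T(S)$, then $\varphi_R(S)\ge(1+\varepsilon)\varphi_T(S)$ by the choice of $\varepsilon$.
\item Otherwise $N_R(S)<1.03|S\cap T|$, so $\sigma_x(S)\ge0.99/1.03>0.9$. Then $g_x(S)\ge\varepsilon\omega_{a,j}\varphi_R(S)$, and $\varphi_R\ge\varphi_T$.
\end{itemize}
In both cases $v(S)\ge(1+\varepsilon)\omega_{a,j}\varphi_T(S)$.
\end{proof}

\begin{lemma}\label{lem:many}
On the generic profile, the expected number of bidders at a peak of the outcome exceeds $2$.
\end{lemma}
\begin{proof}
Suppose not. Pick a uniformly random bidder and condition on her rank $a$ and level $j$. The other bidders remain generic and determine her functional $U$. Let $q_{a,j}$ be the probability that she is at a peak, and let $\mu_{a,j}:=\E U(\omega_{a,j}\varphi_R)$. By assumption,
\begin{equation}\label{eq:few}
\sum_{j\in[L]}q_{a,j}\ \le\ \frac{2L}{n\pi_a}\qquad\text{for every }a.
\end{equation}

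\textbf{Step I: Utilities are Small.} Let $v$ be her valuation and let $j\ge2$. If she reports $v':=\omega_{a,j-1}\varphi_T$, then given $T$ the outcome is independent of her other draws. Lemma~\ref{lem:imitate} and the right half of \eqref{eq:tie}, applied at $v'$ with $G=v-v'$, give
\[
\E U(v)\ \ge\ \mu_{a,j-1}-O(n^{-2}).
\]
The function $v-\omega_{a,j}\varphi_R$ is $O(n^\theta)$ on feasible sets, and is $O(n^{-2})$ away from peaks. So the left half of \eqref{eq:tie}, applied at $v$, gives
\[
\E U(v)\ \le\ \mu_{a,j}+O(n^\theta q_{a,j}+n^{-2}).
\]
At the last level, $\omega_{a,L}=O(n^{-3})$ and hence $\mu_{a,L}=O(n^{-2})$. Summing over levels and using \eqref{eq:few},
\begin{equation}\label{eq:mu}
\mu_{a,j}=O\big(Ln^{\theta-1}/\pi_a\big)\qquad\text{for all }a,j.
\end{equation}

\textbf{Step II: Welfare is Small.} Let $a<2b$. Pointwise, $2v\le\omega_{a+1,j}\varphi_R+O(n^{-2})$. By \eqref{eq:tie} with $G=v$, and since $U(v)\ge0$,
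\[
\E[v(S)]\ \le\ \E U(2v)\ \le\ \mu_{a+1,j}+O(n^{-2}).
\]
By \eqref{eq:mu}, bidders of rank $a$ contribute expected welfare at most $n\pi_a\cdot O(Ln^{\theta-1}/\pi_{a+1})=O(Ln^{2\theta})$. Rank $2b$ has probability at most $n^{-2}$ and contributes $o(1)$. So the expected welfare is $O(Ln^{2\theta})$.

\textbf{Step III: The Optimum is Large.} In expectation, $\Omega(n/L)$ bidders have rank $0$, level $1$ and $|R|\ge r$. Since $k=nr$, we can select $r$ items from each of their supports, giving each of them value $\Omega(1)$. The approximation ratio is therefore $\Omega(n^{1-2\theta}/L^2)$. This exceeds $n^{1-\delta}$ for large $n$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:pair}
There are two bidders, say $1$ and $2$, whose lists $\calL_1,\calL_2$ in the generic profile satisfy
\[
\E[t_{\calL_1}(S)\,t_{\calL_2}(S)]\ \ge\ 1/Q,
\]
where $S$ is the outcome.
\end{proposition}
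\begin{proof}
We have $\binom c2\ge c-1$ for all integers $c\ge0$. So by Lemma~\ref{lem:many}, some fixed pair of bidders is simultaneously at peaks with probability at least $n^{-2}$.

If $g_x(S)>0$, then $0.85<\sigma_x(S)\le|S\cap T_x|/N_R(S)$. Hence
\[
\sum_{e\in S\cap R}E_x(e)\ \ge\ 2|S\cap T_x|-|S\cap R|\ \ge\ s.
\]
A generic valuation does not depend on the signs of its atoms outside $R$. Those signs are thus still uniform after conditioning on $S$ and all other draws. With probability at least $1/2$ their sum over $S\setminus R$ is nonnegative, and then $t_x(S)=1$. This happens independently for the two bidders, so the expectation is at least $1/(4n^2)\ge1/Q$.
\end{proof}

\subsection{Part 2a: Two Peaks Yield a Structured Menu}

We now build a valuation for bidder 1 that makes her peak follow that of bidder 2. This valuation reveals information about his atoms, and his menu may depend on that information. We therefore match the peaks at $H$ nested scales at once, so that he still has a plateau at most of these scales.

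Draw bidders $3,\dots,n$ generically. Draw bidders 1 and 2 generically except for their lists, and let $f_1,f_2$ be their backgrounds. Draw $h_1$ uniformly from $\{0,\dots,D-1\}$ and $h_0$ uniformly from $\{0,H,2H,\dots,D-H\}$.

Take a complete $K$-ary tree of height $H$. It has at most $K^{H+1}$ nodes. Let $\hgt(u)$ be the height of node $u$, with leaves at height $0$. Write $u\preceq y$ if $u$ is $y$ or a descendant of $y$.
\begin{itemize}
\item Each leaf receives $K^{h_0}$ new atoms of bidder 2. Let $\calL_u$ consist of all these atoms at leaves below $u$.
\item Each node $u$ receives its own block $\calB_u$ of $K^{h_1}$ new atoms of bidder 1.
\end{itemize}
Each $g_x$ uses the weight, support and binning of the owner of $x$. With $\lambda:=1-1/H$, define
\[
\Pi_y:=\sum_{u\preceq y}\lambda^{\hgt(u)}\,t_{\calB_u}\,t_{\calL_u},\qquad
v_1^*:=f_1+\sum_ug_{\calB_u}+w\,\Pi_{\mathrm{root}},\qquad
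v_2^y:=f_2+g_{\calL_y}.
\]
By Lemma~\ref{lem:valid}, $v_1^*$ and $v_2^y$ are valuations, and $0\le\Pi_y\le Q^2$. We omit bidders $3,\dots,n$ from the notation.

\begin{proposition}\label{prop:follow}
Independently of the above, choose a uniform height in $\{0,\dots,H-1\}$ and a uniform node $y$ of that height. Then
\[
\E\big[\Pi_y(S(v_1^*,v_2^y))\big]\ \ge\ \frac1{5Q}.
\]
\end{proposition}
\begin{proof}
Let $U$ be bidder 1's functional against $v_2^y$. Put $\Delta:=2Q^{-13}$, which exceeds $(H+1)Q/D+\negl$. Consider the convex function
\[
\Gamma(\tau):=\E U\Big(f_1+\sum_{u\preceq y}g_{\calB_u}+\tau w\,\Pi_y\Big).
\]

\textbf{Step I: The Bonus Below $y$ is Valuable.} The blocks below $y$ contain at most $K^{h_1+H+1}$ independent atoms, and $\calB_y$ contains $K^{h_1}$ of them. Lemma~\ref{lem:plateau}, with $F_0=f_1$ and each other $F_i$ a single $g_x$, gives
\[
\Gamma(0)\ \le\ \E U(f_1+g_{\calB_y})+\Delta.
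\]
Since $h_0+\hgt(y)$ is uniform in $\{0,\dots,D-1\}$, the profile $(f_1+g_{\calB_y},v_2^y)$ is generic. Also $\lambda^H\ge1/4$. Monotonicity of $U$, \eqref{eq:tie} and Proposition~\ref{prop:pair} give
\[
\Gamma(1)\ \ge\ \E U\Big(f_1+g_{\calB_y}+\frac w4\,t_{\calB_y}t_{\calL_y}\Big)\ \ge\ \E U(f_1+g_{\calB_y})+\frac w{4Q}.
\]
By convexity,
\begin{equation}\label{eq:slope}
\Gamma(1)-\Gamma(\lambda)\ \ge\ \frac{\Gamma(1)-\Gamma(0)}H\ \ge\ \frac1H\Big(\frac w{4Q}-\Delta\Big).
\end{equation}

\textbf{Step II: The Other Blocks are No Substitute.} We claim that
\begin{equation}\label{eq:other}
\E U\Big(v_1^*-\frac wH\,\Pi_y\Big)\ \le\ \Gamma(\lambda)+\Delta.
\end{equation}
Call a family $(x_u)_{u\preceq y}$ of independent atoms of bidder 1 a \emph{row}, and associate with it the function
\[
\sum_{u\preceq y}\big(g_{x_u}+w\lambda^{\hgt(u)+1}\,t_{x_u}t_{\calL_u}\big).
\]
The blocks below $y$ form $K^{h_1}$ rows. The function inside $\Gamma(\lambda)$ is $f_1$ plus the sum of these rows. The function $v_1^*-\frac wH\Pi_y$ equals this, plus one term $g_x+w\lambda^{\hgt(u)}t_xt_{\calL_u}$ for each $u\not\preceq y$ and $x\in\calB_u$.

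Let $\calW:=\calL_{\mathrm{root}}\setminus\calL_y$. If $u\not\preceq y$, then either $u$ is a proper ancestor of $y$, or $\calL_u\subseteq\calW$. In both cases,
\[
g_x+w\lambda^{\hgt(u)}t_xt_{\calL_u}\ \le\ \big(g_x+w\lambda^{\hgt(y)+1}t_xt_{\calL_y}\big)+w\,t_xt_\calW.
\]
The term in parentheses is the contribution of $x$ in position $y$ of a row. Complete each such $x$ to its own row with new atoms, and add further new rows until there are $K^{h_1+H+1}$ in all. The terms $wt_xt_\calW$ sum to at most $wQt_\calW=Q^{-3}t_\calW$. Thus
\[
v_1^*-\frac wH\Pi_y\ \le\ f_1+(\text{the sum of }K^{h_1+H+1}\text{ rows})+Q^{-3}t_\calW.
\]
The sign vectors of $\calW$ appear in none of $U$, $f_1$ and the rows. So Lemma~\ref{lem:fresh} removes the last term at negligible cost. The atoms in the rows are independent and uniform, and $h_1$ affects only the number of rows. So Lemma~\ref{lem:plateau} reduces that number to $K^{h_1}$, which proves \eqref{eq:other}.

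\textbf{Step III: Truthfulness for Bidder 1.} By monotonicity, $\E U(v_1^*)\ge\Gamma(1)$. Apply \eqref{eq:tie} at $v_1^*$ with $G=\frac wH\Pi_y$, and then use \eqref{eq:other} and \eqref{eq:slope}:
\[
\frac wH\,\E\big[\Pi_y(S(v_1^*,v_2^y))\big]\ \ge\ \Gamma(1)-\Gamma(\lambda)-\Delta\ \ge\ \frac1H\Big(\frac w{4Q}-(H+1)\Delta\Big).
\]
Since $(H+1)\Delta/w\le4Q^{-2}$, the proposition follows.
\end{proof}

\subsection{Part 2b: The Menu Encodes Set Disjointness}

Let Alice and Bob hold $X,Y\subseteq[K]$. With public coins they draw the bidders, atoms and blocks of Part 2a, and an independent spare block $\calB'_u$ of $K^{h_1}$ atoms for each node $u$. They also draw a uniform height in $\{1,\dots,H\}$, a uniform node $z$ of that height, and a uniform bijection between $[K]$ and the children of $z$. We view $X$ and $Y$ as sets of children.
\begin{itemize}
\item Alice plays bidder 1. She builds $v_1^*$ using $\calB_u$ when $u\preceq c$ for some $c\in X$, and using $\calB_u'$ at all other nodes.
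\item Bob plays bidder 2 with $v_2^*:=v_2^z+w\sum_{c\in Y}\Pi_c$, where each $\Pi_c$ uses the original blocks $\calB_u$.
\end{itemize}
Both functions are valuations by Lemma~\ref{lem:valid}. The other bidders are public, so Alice and Bob can run the mechanism and learn $S^*:=S(v_1^*,v_2^*)$.

\begin{lemma}\label{lem:find}
If $X\cap Y=\{y\}$, then $t_{\calL_y}(S^*)>0$ with probability at least $1/(7Q^3)$.
\end{lemma}
\begin{proof}
The node $y$ has the distribution in Proposition~\ref{prop:follow}. Given $z$ and the bijection, the blocks that Alice uses are independent and uniform, so they are independent of $y$. Below $y$, Alice and Bob use the same blocks. Hence Proposition~\ref{prop:follow} applies to Alice's $v_1^*$ and Bob's $\Pi_y$.

Let $U$ be bidder 2's functional against $v_1^*$. We make three comparisons. First, $v_2^*\ge v_2^y+w\Pi_y$. So \eqref{eq:tie} at $v_2^y$ and Proposition~\ref{prop:follow} give
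\[
\E U(v_2^*)\ \ge\ \E U(v_2^y)+\frac w{5Q}.
\]

Second, let $\calW$ contain the atoms of all $\calB_u$ with $u\preceq c$ for some $c\in Y\setminus\{y\}$. Alice uses none of them, so they are independent of $U$ and $v_2^z$. Also $|\calW|\le K^{2D}$ and $v_2^*-w\Pi_y\le v_2^z+Q^{-3}t_\calW$. By Lemma~\ref{lem:fresh},
\[
\E U(v_2^*-w\Pi_y)\ \le\ \E U(v_2^z)+\negl.
\]

Third, $(z,y)$ is distributed as a uniform edge of a uniform root-to-leaf path. It is independent of $U$ and of the family $(v_2^u)_u$. The values $U(v_2^u)$ lie in $[0,Q]$, so telescoping along the path gives
\[
\E U(v_2^z)-\E U(v_2^y)\ \le\ Q/H\ =\ wQ^{-2}.
\]

Now apply \eqref{eq:tie} at $v_2^*$ with $G=w\Pi_y$, and combine the three comparisons:
\[
w\,\E[\Pi_y(S^*)]\ \ge\ \E U(v_2^*)-\E U(v_2^*-w\Pi_y)\ \ge\ \frac w{5Q}-wQ^{-2}-\negl\ \ge\ \frac w{6Q}.
\]
Finally, $\Pi_y\le Q^2$, and $\Pi_y(S^*)>0$ implies $t_{\calL_y}(S^*)>0$.
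\end{proof}

\textbf{Wrapping Up.}
Suppose that the mechanism uses at most $Z$ bits in expectation on every input. After running it, Alice and Bob list the children $c$ of $z$ with $t_{\calL_c}(S^*)>0$. By Lemma~\ref{lem:valid} there are at most $Q$ of them (in the exceptional event, they keep the first $Q$). They exchange at most $2Q$ bits to check whether one lies in $X\cap Y$.

They repeat this $20Q^3$ times with independent coins, and answer ``intersecting'' only if they find a common element. They never err on disjoint inputs. On intersecting inputs they err with probability at most $0.1$, by Lemma~\ref{lem:find}. Stopping after $200Q^3(Z+2Q)$ bits adds at most $0.1$ to the error, by Markov's inequality.

Proposition~\ref{prop:disj} now gives $Q^3(Z+2Q)=\Omega(2^n)$. Since $Q=\poly(n)$, we have $Z\ge2^{n/2}$ for large $n$. This proves Theorem~\ref{thm:main}. \qed

\begin{remark}[Precision and Queries]
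The proof does not rely on unbounded precision. Add $2^{-m/2}\kappa$ to each valuation above, and round its values to multiples of $2^{-m}$. The result is still a valuation, because $\kappa$ has first differences at least $1/m$ and second differences $-1/m^2$. If bidders report these rounded valuations, then \eqref{eq:tie} holds up to $\negl$, which every estimate tolerates. So the theorem holds for $O(m)$-bit values. A value or demand query then has an $O(m)$-bit answer, and exponentially many such queries are needed.
\end{remark}

\section{Conclusion}

For submodular public projects with polynomial communication, no TIE mechanism improves on a random dictator by a polynomial factor in $n$, while the greedy algorithm is within a constant of optimal. Two questions remain.

\medskip
\textbf{Sharper Bounds.}
Our exponent $\gamma$ is small, and we have not tried to optimize it. Is the right exponent of $m$ equal to $1/2$, as it is for deterministic mechanisms in the exact variant? Can $n^{1-\delta}$ be replaced by $\Omega(n)$?

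\medskip
\textbf{Beyond Public Goods.}
Part 2 uses the fact that each bidder can care about the items chosen for the other. In an auction this fails, and a serial dictatorship can truthfully put many bidders at peaks. Lower bounds for TIE auctions will need a different structure.

\appendix
\section{Proof of Lemma~\ref{lem:valid}}\label{app:valid}

Extend every function to points $\xi\in[0,1]^M$ by replacing $|S\cap A|$ with $\sum_{e\in A}\xi_e$, and $\sum_{e\in S}E(e)$ with $\langle E,\xi\rangle$. The extensions are twice continuously differentiable. We prove the first part for all such points.

\medskip
\textbf{One Active Peak.} Take two atoms $x,x'$. In $\sigma_x+\sigma_{x'}$, bound one term for each bin of $J_x\cup J_{x'}$ by $\psi(\zeta)\le\zeta$. These terms total at most $1$. Bound the second term of each shared bin by $\psi\le1.1$. This gives
\[
\sigma_x+\sigma_{x'}\ \le\ 1+\frac2d\cdot1.1\cdot0.26d\ <\ 1.6.
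\]
So at most one atom has $\sigma_x(\xi)\ge0.8$, and every other $g_x$ vanishes near $\xi$.

\medskip
\textbf{Few Active Tests.} Suppose that $q\ge1$ sign vectors satisfy $\langle E,\xi\rangle\ge s/2$. Their sum has squared norm at most $qm+q^2m/Q$, and $\|\xi\|^2\le m$. By Cauchy--Schwarz, $q^2s^2/4\le m^2(q+q^2/Q)$. Since $s^2/(4m^2)=2/Q$, this gives $q\le Q$. Every other test vanishes near $\xi$.

\medskip
For the second part, the function is $0$ at $\emptyset$. It remains to show that its extension has nonnegative first partial derivatives and nonpositive second partial derivatives. Integrating these over edges and two-dimensional faces of the cube gives monotonicity and submodularity. We split the function into two pieces.

\medskip
\textbf{The Piece $\omega\varphi_R+g_\calL$.} Only coordinates $e,e'\in R$ matter, and locally at most one atom $x$ contributes. Write $N:=N_R(\xi)$. Let $\zeta_\ell$ be the argument of $\psi$ for bin $\ell\in J_x$, and let $I_{e\ell}$ indicate that $e\in T_x\cap\beta^{-1}(\ell)$. Then $\partial_e\zeta_\ell=(dI_{e\ell}/2-\zeta_\ell)/N$, so
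\[
\partial_e\sigma_x=\frac1N\Big(\sum_\ell I_{e\ell}\,\psi'(\zeta_\ell)-\frac2d\sum_\ell\zeta_\ell\,\psi'(\zeta_\ell)\Big).
\]
The derivatives $\psi',\psi''$ are bounded and vanish beyond $1.1$, and $\sum_\ell I_{e\ell}\le1$. Hence $|\partial_e\sigma_x|=O(1/N)$. Differentiating again, and using $\psi''\le0$,
\[
\partial_e\partial_{e'}\sigma_x=\frac d{2N^2}\sum_\ell I_{e\ell}I_{e'\ell}\,\psi''(\zeta_\ell)+O(1/N^2)\ \le\ O(1/N^2).
\]
Let $P:=(N/r)^\theta$, so that $\partial_eP=\theta P/N$ and $\partial_e\partial_{e'}P=-\theta(1-\theta)P/N^2$. Since $\chi'\ge0$ and $\chi,\chi',\chi''$ are bounded, there is a constant $C_0$, depending only on $\psi$ and $\chi$, with
\[
\big|\partial_e\big(P\chi(\sigma_x)\big)\big|\le C_0P/N,\qquad \partial_e\partial_{e'}\big(P\chi(\sigma_x)\big)\le C_0P/N^2.
\]
For $\varepsilon\le\theta(1-\theta)/C_0$, the derivatives of $\omega(P+\varepsilon P\chi(\sigma_x))$ therefore have the required signs.

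\medskip
\textbf{The Remaining Piece.} A test, or a product of two tests, has first derivatives $O(1/s)$ and second derivatives $O(1/s^2)$. Locally, at most $Q$ pool terms contribute, each with coefficient $Q^{-3}$. Likewise at most $Q^2$ product terms contribute, each with coefficient at most $Q^{-4}$. In total their first derivatives are $O(Q^{-2}/s)=O(1/(Qm))$, and their second derivatives are $O(Q^{-2}/s^2)=O(1/(Qm^2))$.

The term $n^{-2}\kappa$ has first derivatives at least $1/(n^2m)$ and second derivatives equal to $-1/(n^2m^2)$. Since $Q\ge n^8$, it dominates in both cases. \qed

\end{document}
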